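\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\liesl}{\mathfrak{sl}_3(\mathbb{R})}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\PGL}{\mathsf{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Elliptic commutators in $\SL_3(\R)$]{Elliptic commutators near reducible free group representations into $\SL_3(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Carvajales, Lessa and Potrie: a derived from Barbot representation of a free group into $\SL_3(\R)$ is robustly quasi-isometric exactly when it is Anosov.
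The proof needs no orientation hypothesis, and shows that the non-Anosov ones are limits of non-faithful representations and of non-discrete ones.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main problem}

This note concerns the reducible case of the following question.

\begin{problem}\label{prob}
Must a robustly quasi-isometric representation of a finitely generated non-abelian free group into $\SL_3(\R)$ be Anosov?
\end{problem}

Let us fix the terminology.
Throughout, $\Gamma$ is the free group on $c_1,\dots,c_k$, with $k\geq 2$, and $|\gamma|$ is the word length of $\gamma\in\Gamma$.
For a matrix group $\mathsf{G}$ we identify $\Hom(\Gamma,\mathsf{G})$ with $\mathsf{G}^k$.
A property of $\rho:\Gamma\to\SL_3(\R)$ is \emph{robust} if it is shared by a whole neighborhood of $\rho$ in $\Hom(\Gamma,\SL_3(\R))$.

Write $s_1(g)\geq s_2(g)\geq\cdots$ for the singular values of a matrix $g$, and $\SL_2^\pm(\R)$ for the group of $2\times2$ matrices of determinant $\pm1$.
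A representation $\rho$ of $\Gamma$ into $\SL_3(\R)$ or $\SL_2^\pm(\R)$ is \emph{quasi-isometric} if there are $c,d>0$ with
\begin{equation}\label{eq:qi}
\log s_1(\rho(\gamma))\geq c|\gamma|-d\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
A representation $\rho:\Gamma\to\SL_3(\R)$ is \emph{Anosov} if there are $c,d>0$ with
\begin{equation}\label{eq:anosov}
\log s_1(\rho(\gamma))-\log s_2(\rho(\gamma))\geq c|\gamma|-d\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
These are the forms of the definitions used in \cite[\S 1.3]{CLP}.
Both are invariant under conjugation, which changes singular values by bounded factors.

Anosov representations are due to Labourie \cite{labourie} and Guichard-Wienhard \cite{GW}, and the characterization (\ref{eq:anosov}) to Kapovich-Leeb-Porti \cite{KLP} and Bochi-Potrie-Sambarino \cite{BPS}.
We use a single fact from their theory.

\begin{theorem}[{\cite{labourie,GW}, see also \cite[Corollary 5.10]{BPS}}]\label{t.open}
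The Anosov representations form an open subset of $\Hom(\Gamma,\SL_3(\R))$.
\end{theorem}

Problem \ref{prob} goes back to \cite[\S 4.4]{BPS}, and is modelled on Sullivan's stability theorem for Kleinian groups \cite{sullivan}.
Its analogues for virtually free groups, and for free groups over non-Archimedean local fields, have negative answers by work of Tsouvalas \cite{tsouvalas}.

\subsection{Derived from Barbot representations}

Consider a representation $\rho:\Gamma\to\SL_3(\R)$ with an invariant plane $P$.
After a conjugation, $P=\mathrm{span}\{e_2,e_3\}$ and
\begin{equation}\label{eq:block}
\rho(\gamma)=\begin{pmatrix}\pm e^{\varphi(\gamma)}&0\\ \kappa(\gamma)&e^{-\frac12\varphi(\gamma)}\rho_P(\gamma)\end{pmatrix},
\end{equation}
where $\varphi:\Gamma\to\R$ and $\rho_P:\Gamma\to\SL_2^\pm(\R)$ are morphisms and $\kappa(\gamma)\in\R^2$.
As in \cite{CLP}, we call $\rho$ \emph{derived from Barbot} when $\rho_P$ is quasi-isometric.
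We prove the following.

\begin{theorem}\label{t.main}
For a derived from Barbot representation $\rho:\Gamma\to\SL_3(\R)$, these conditions are equivalent:
\begin{enumerate}
\item $\rho$ is Anosov,
\item $\rho$ is robustly quasi-isometric,
\item $\rho$ is robustly faithful,
\item $\rho$ robustly has discrete image.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2), under the additional hypothesis that $\rho_P$ preserves the orientation of $P$, is the main theorem of Carvajales-Lessa-Potrie \cite[Theorem 1.4]{CLP}.\footnote{All numbering in, and comparisons with, \cite{CLP} refer to its arXiv version.}
They also show that a quasi-isometric representation with an invariant plane is derived from Barbot \cite[Proposition 1.3]{CLP}.
With that result and duality, Theorem \ref{t.main} answers Problem \ref{prob} for all reducible representations.
No result of \cite{CLP} enters the proof of Theorem \ref{t.main}.

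\subsection{The argument and earlier work}

Our proof starts as the one in \cite{CLP} does.
If $\rho$ is not Anosov, then after a small perturbation $P$ is the repelling plane of $\rho(a)$ for some $a\in\Gamma$.

From there, \cite{CLP} replaces $a$ by a member of a free basis, using shortest multi-curves and the classification of surfaces.
This is where orientability is needed.
A Euclidean algorithm then provides a suitable second basis element $b$, and a word $a^mb^n$ is tuned to have two eigenvalues of equal modulus.
Further perturbations make a power of this word scalar on a plane, and finally produce a unipotent commutator.

We replace these steps by two observations.
First, if $P$ is the repelling plane of $A$ and $B$ preserves $P$, then the leading terms of the traces of $[A^n,B]$ and $[A^n,B]^{-1}$ both vanish.
A small change of $B$ therefore gives these two traces any values we like, for large $n$.
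When both are zero, the commutator has order three.
Second, $a$ need not belong to a free basis.
It is non-trivial in homology, and generically this suffices to move one generator at will while $\rho(a)$ stays fixed.

Several ingredients come from earlier work.
The first step (Proposition \ref{p.repelling}) is essentially \cite[Corollary 5.7]{CLP}, deduced there from the criterion of Barbot \cite[Theorem 4.2]{barbot} and Lahn \cite[Theorem 2]{lahn}.
We reprove the half of that criterion which we need, by the usual reduction to the block diagonal case.
The idea of unfolding an incidence between a line and a repelling plane, while keeping a word fixed, appears in \cite[Proposition 3.4]{CLP}.
Our trace computation is in the spirit of the passage from heteroclinic connections to elliptic products in $\SL_2(\R)$, as in Avila-Bochi-Yoccoz \cite{ABY}.
Using rotations to destroy faithfulness or discreteness is classical, see \cite[\S 5.4.3]{KTZ} for an example in $\PGL_3(\R)$.
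Finally, the derivative of a word map in Lemma \ref{l.word} is the one given by Fox's calculus \cite{fox}, and evaluating it at the trivial representation is a standard device.

\subsection{Organization of the paper}

Section \ref{s.criterion} turns the two observations above into a criterion for creating rotations (Proposition \ref{p.criterion}).
Section \ref{s.barbot} shows that the criterion applies near every non-Anosov derived from Barbot representation, and concludes the proof of Theorem \ref{t.main}.

\section{Perturbations containing rotations}\label{s.criterion}

Let $\sQ\subset\SL_3(\R)$ be the stabilizer of $P=\mathrm{span}\{e_2,e_3\}$, defined by $g_{12}=g_{13}=0$.
We use the six entries of the last two rows as coordinates on $\sQ$.
They identify $\sQ$ with the open subset $\{g_{22}g_{33}-g_{23}g_{32}\neq0\}$ of $\R^6$, and $g_{11}=(g_{22}g_{33}-g_{23}g_{32})^{-1}$.

We say that $P$ is the \emph{repelling plane} of $A\in\sQ$ if the eigenvalues $\alpha_2,\alpha_3$ of $A|_P$ can be labelled so that, with $\alpha_1:=A_{11}$,
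\[|\alpha_1|>|\alpha_2|>|\alpha_3|.\]
This is an open condition on $A\in\sQ$, and it forces $A$ to be diagonalizable over $\R$.

For $\theta\in(0,\pi)$, a \emph{rotation of angle $\theta$} is an element of $\SL_3(\R)$ with eigenvalues $1,e^{i\theta},e^{-i\theta}$.
As these are distinct, it is conjugate to a Euclidean rotation of that angle.
We write $[g,h]:=ghg^{-1}h^{-1}$.

\subsection{Commutators of two matrices}

The following computation is the heart of the proof.

\begin{proposition}\label{p.matrices}
Let $A,B\in\sQ$ and $\theta\in(0,\pi)$, and suppose that $P$ is the repelling plane of $A$.
Then every neighborhood of $B$ in $\SL_3(\R)$ contains a matrix $X$ such that $[A^n,X]$ is a rotation of angle $\theta$ for some $n\geq1$.
\end{proposition}

\begin{proof}
Conjugating $A$ and $B$ by an element of $\sQ$, we may assume $A=\diag(\alpha_1,\alpha_2,\alpha_3)$.
Put $B':=B^{-1}\in\sQ$.
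The entries $B_{23}$, $B_{31}$ and $B'_{31}=B_{21}B_{32}-B_{22}B_{31}$ are non-zero polynomials in the coordinates of $B$.
After moving $B$ slightly inside $\sQ$, we may assume that none of them vanishes.

For $z=(s,t)\in\R^2$ let
\[X_z:=\begin{pmatrix}1&s&t\\0&1&0\\0&0&1\end{pmatrix}B,\qquad\text{so that}\qquad X_z^{-1}=B'\begin{pmatrix}1&-s&-t\\0&1&0\\0&0&1\end{pmatrix}.\]
Since $B_{13}=B'_{13}=0$, the corner entries of these matrices are
\begin{align*}
(X_z)_{13}&=sB_{23}+tB_{33},& (X_z)_{31}&=B_{31},\\
(X_z^{-1})_{13}&=-tB'_{11},& (X_z^{-1})_{31}&=B'_{31}.
\end{align*}
The commutator $C_n(z):=[A^n,X_z]$ satisfies
\begin{align*}
\tr C_n(z)&=\sum_{i,j}(\alpha_i/\alpha_j)^n\,(X_z)_{ij}(X_z^{-1})_{ji},\\
\tr C_n(z)^{-1}&=\sum_{i,j}(\alpha_i/\alpha_j)^n\,(X_z^{-1})_{ij}(X_z)_{ji}.
\end{align*}
The ratio $\alpha_1/\alpha_3$ is strictly larger in modulus than all the other ratios $\alpha_i/\alpha_j$.
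Hence, with $\tau:=1+2\cos\theta$, the continuous maps
\[F_n(z):=(\alpha_3/\alpha_1)^n\big(\tr C_n(z)-\tau,\ \tr C_n(z)^{-1}-\tau\big)\]
converge, uniformly on compact subsets of $\R^2$, to
\[L(s,t):=\big(B'_{31}(sB_{23}+tB_{33}),\ -tB'_{11}B_{31}\big).\]
The map $L$ is linear, with determinant $-B'_{31}B_{23}B'_{11}B_{31}\neq0$.

Let $D\subset\R^2$ be an arbitrarily small closed disk centered at $0$.
The maps $z\mapsto z-L^{-1}(F_n(z))$ tend uniformly to $0$ on $D$, so for large $n$ they send $D$ into itself.
By Brouwer's fixed point theorem, for such $n$ there is $z\in D$ with $F_n(z)=0$.
The characteristic polynomial of $C:=C_n(z)\in\SL_3(\R)$ is then
\[x^3-\tr(C)\,x^2+\tr(C^{-1})\,x-1=(x-1)\big(x^2-2x\cos\theta+1\big),\]
so $X:=X_z$ is as required.
\end{proof}

\subsection{Moving a generator while fixing a word}

In order to apply Proposition \ref{p.matrices} to a representation, we need to vary $B$ without changing $A$.

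\begin{lemma}\label{l.word}
Suppose that the exponent sum $m$ of $c_1$ in $a\in\Gamma$ is non-zero.
Then every $\rho$ in a dense subset of $\Hom(\Gamma,\sQ)$ has the following property.
For $X\in\SL_3(\R)$ near $\rho(c_2)$ there is $\rho_X\in\Hom(\Gamma,\SL_3(\R))$ such that
\[\rho_X(a)=\rho(a),\qquad\rho_X(c_2)=X,\qquad\text{and}\qquad\rho_X\to\rho\ \text{ as }X\to\rho(c_2).\]
\end{lemma}

\begin{proof}
Let $w:\SL_3(\R)^k\to\SL_3(\R)$ be the map sending $\rho=(g_1,\dots,g_k)$ to $\rho(a)$.
Its partial derivative in the first variable is described by the endomorphism
\[T_\rho(Z):=\frac{d}{dt}\Big|_{t=0}w(e^{tZ}g_1,g_2,\dots,g_k)\,\rho(a)^{-1}\]
of $\liesl$.
By the Leibniz rule,
\[T_\rho=\sum_{a=uc_1v}\Ad_{\rho(u)}\ -\sum_{a=uc_1^{-1}v}\Ad_{\rho(uc_1^{-1})},\]
where the sums run over the occurrences of $c_1$ and of $c_1^{-1}$ in the reduced word $a$.

Thus $\det T_\rho$ is given, on all of $\Hom(\Gamma,\sQ)=\sQ^k\subset\R^{6k}$, by a single rational function of the coordinates.
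This function is not identically zero, because $T_\rho=m\cdot\mathrm{id}$ at the trivial representation.
It is therefore non-zero on a dense subset of $\sQ^k$.
At any $\rho$ in this subset, the implicit function theorem gives a continuous map $\xi$, from a neighborhood of $g_2$ in $\SL_3(\R)$ to $\SL_3(\R)$, with $\xi(g_2)=g_1$ and
\[w(\xi(X),X,g_3,\dots,g_k)=\rho(a).\]
Take $\rho_X:=(\xi(X),X,g_3,\dots,g_k)$.
\end{proof}

\subsection{A criterion for creating rotations}

We now combine the two results.

\begin{proposition}\label{p.criterion}
Let $\rho\in\Hom(\Gamma,\sQ)$ and $\theta\in(0,\pi)$, and suppose that $P$ is the repelling plane of $\rho(a)$ for some $a\in\Gamma$.
Then every open neighborhood $\mathscr{U}$ of $\rho$ in $\Hom(\Gamma,\SL_3(\R))$ contains a representation with a rotation of angle $\theta$ in its image.
\end{proposition}

\begin{proof}
In the notation of Equation (\ref{eq:block}), the eigenvalues of $\rho(a)$ have distinct moduli with product $1$, and the largest is $e^{\varphi(a)}$.
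So $\varphi(a)>0$.
Since $\varphi$ is a morphism to $\R$, some generator has non-zero exponent sum in $a$, and we may suppose that it is $c_1$.

Having $P$ as repelling plane is an open condition in $\sQ$.
Moving $\rho$ slightly inside $\mathscr{U}\cap\Hom(\Gamma,\sQ)$, we may therefore assume that $\rho$ also has the property in Lemma \ref{l.word}.
Apply Proposition \ref{p.matrices} to $A=\rho(a)$ and $B=\rho(c_2)$, with a neighborhood of $B$ so small that $\rho_X$ is defined and lies in $\mathscr{U}$ for all $X$ in it.
We obtain $X$ and $n$ for which $\rho_X([a^n,c_2])=[A^n,X]$ is a rotation of angle $\theta$.
\end{proof}

\section{Derived from Barbot representations}\label{s.barbot}

\subsection{Finding an element with repelling plane $P$}

We keep the notation of Equation (\ref{eq:block}).

\begin{proposition}\label{p.repelling}
Let $\rho\in\Hom(\Gamma,\sQ)$ be derived from Barbot and not Anosov.
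Then every neighborhood of $\rho$ in $\Hom(\Gamma,\sQ)$ contains some $\rho'$ such that $P$ is the repelling plane of $\rho'(a)$ for some $a\in\Gamma$.
\end{proposition}

\begin{proof}
Let $e^{\pm\sigma(\gamma)}$ be the singular values of $\rho_P(\gamma)$, and $e^{\pm\ell(\gamma)}$ the moduli of its eigenvalues, where $0\leq\ell(\gamma)\leq\sigma(\gamma)$.
By hypothesis $\sigma(\gamma)\geq c|\gamma|-d$ for some $c,d>0$.
For $\gamma\neq1$ we have $|\gamma^n|\geq n$, and so $\ell(\gamma)=\lim_n\sigma(\gamma^n)/n\geq c>0$.

Put $D_u:=\diag(e^u,e^{-u/2},e^{-u/2})$.
For $t>1$, define $\rho_t\in\Hom(\Gamma,\sQ)$ on the generators by
\[\rho_t(c_i):=D_{(t-1)\varphi(c_i)}\,\rho(c_i).\]
Then $\rho_t\to\rho$ as $t\to1$.
Passing from $\rho$ to $\rho_t$ keeps $\rho_P$ and replaces $\varphi$ by $t\varphi$.
Hence the eigenvalues of $\rho_t(\gamma)$ have moduli $e^{-\frac t2\varphi(\gamma)\pm\ell(\gamma)}$ on $P$, and the remaining one has modulus $e^{t\varphi(\gamma)}$.
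If $a\in\Gamma$ satisfies
\begin{equation}\label{eq:dominant}
\tfrac32\,t\,\varphi(a)>\ell(a),
\end{equation}
then $a\neq1$, so $\ell(a)>0$ and $P$ is the repelling plane of $\rho_t(a)$.
It remains to see that such an $a$ exists for each $t>1$.

Suppose that for some $t>1$ no element satisfies (\ref{eq:dominant}).
As $\ell(\gamma^{-1})=\ell(\gamma)$, this gives
\begin{equation}\label{eq:small}
\tfrac32|\varphi(\gamma)|\leq t^{-1}\ell(\gamma)\leq t^{-1}\sigma(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Let $\bar\rho$ be the block diagonal representation obtained by replacing $\kappa$ with $0$ in Equation (\ref{eq:block}).
The logarithms of the singular values of $\bar\rho(\gamma)$ are
\[\sigma(\gamma)-\tfrac12\varphi(\gamma)\ \geq\ \varphi(\gamma)\ \geq\ -\sigma(\gamma)-\tfrac12\varphi(\gamma),\]
the order being given by (\ref{eq:small}).
The first gap is
\[\sigma(\gamma)-\tfrac32\varphi(\gamma)\geq(1-t^{-1})\,\sigma(\gamma)\geq(1-t^{-1})(c|\gamma|-d),\]
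so $\bar\rho$ is Anosov.
Conjugation by $D_u$ multiplies $\kappa$ by $e^{-3u/2}$ and fixes the diagonal blocks, whence $D_u\rho D_u^{-1}\to\bar\rho$ as $u\to+\infty$.
By Theorem \ref{t.open} some conjugate of $\rho$ is Anosov.
Then so is $\rho$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

In $\SL_3(\R)$ one has $s_2^2\geq s_2s_3=s_1^{-1}$, so (\ref{eq:anosov}) implies (\ref{eq:qi}) with other constants.
Together with Theorem \ref{t.open}, this shows that (1) implies (2).
A quasi-isometric representation sends only finitely many elements into any bounded set.
It thus has discrete image and, $\Gamma$ being torsion free, trivial kernel.
So (2) implies both (3) and (4).

Now suppose that $\rho$ is not Anosov, and let $\mathscr{U}$ be any open neighborhood of $\rho$ in $\Hom(\Gamma,\SL_3(\R))$.
Proposition \ref{p.repelling} gives $\rho'\in\mathscr{U}$ satisfying the hypothesis of Proposition \ref{p.criterion}.
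For every $\theta\in(0,\pi)$ there are then $\rho''\in\mathscr{U}$ and $\gamma\in\Gamma$ such that $\rho''(\gamma)$ is a rotation of angle $\theta$.
In particular $\gamma\neq1$.
If $\theta=2\pi/3$, then $\gamma^3$ is a non-trivial element of $\ker\rho''$.
If $\theta/\pi$ is irrational, then the powers of $\rho''(\gamma)$ accumulate at the identity, and $\rho''(\Gamma)$ is not discrete.
Hence (3) and (4) both fail, which completes the proof. \qed

\end{document}
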